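\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The critical curve of symbiotic branching]{A short proof of the critical curve theorem for the symbiotic branching model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; secondary 60J80, 60G44}
\keywords{Symbiotic branching model, mutually catalytic branching, critical curve, conformal martingale, segregation of types}

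\begin{document}

\begin{abstract}
Blath, D\"oring and Etheridge [\textit{Ann. Probab.} \textbf{39} (2011) 252--290] showed that the $p$th moment of the symbiotic branching model with correlation $\varrho$ is bounded in time if $p<\pi/\arccos(-\varrho)$, and that this condition is necessary when the migration is recurrent. We give a short proof which treats the continuous, discrete and nonspatial models at once. Sufficiency is a supermartingale inequality. For necessity, one application of Jensen's inequality shows that the types segregate, and a bounded martingale shows that the limit is described by a Cauchy variable.
\end{abstract}

\maketitle

\section{Introduction}

The symbiotic branching model of Etheridge and Fleischmann \cite{EF04} describes two migrating populations, each of which branches at a rate proportional to the local size of the other. Given a branching rate $\kappa>0$ and a site space $S$, the population sizes are the nonnegative solutions of
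\begin{equation}\label{eq:model}
\begin{cases}
du_t(x)=\mathcal{A}u_t(x)\,dt+\sqrt{\kappa u_t(x)v_t(x)}\,dW^1_t(x),\\[2pt]
dv_t(x)=\mathcal{A}v_t(x)\,dt+\sqrt{\kappa u_t(x)v_t(x)}\,dW^2_t(x),
\end{cases}
\qquad x\in S,
\end{equation}
where the two noises have correlation $\varrho$. There are three versions.

In the \emph{continuous-space} model, $S=\R$, $\mathcal{A}=\frac12\Delta$, and $W^1,W^2$ are space--time white noises. In the \emph{discrete-space} model, $S=\Z^d$, $\mathcal{A}$ generates the rate one simple random walk, and $(W^1(x),W^2(x))$, $x\in\Z^d$, are independent pairs of standard Brownian motions with $[W^1(x),W^2(x)]_t=\varrho t$. In the \emph{nonspatial} model, $S=\{0\}$, $\mathcal{A}=0$, and there is a single such pair.

\begin{convention}
Throughout, $\varrho\in(-1,1)$ and $u_0=v_0\equiv1$. As in \cite{BDE11}, the \emph{recurrent case} is $S\in\{\{0\},\Z,\Z^2,\R\}$ and the \emph{transient case} is $S=\Z^d$ with $d\geq3$.
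\end{convention}

The central result of Blath, D\"oring and Etheridge, Theorem 2.5 of \cite{BDE11}, concerns the pairs $(\varrho,p)$ for which $\E[u_t(x)^p]$ stays bounded. Their theorems on Lyapunov exponents and on the interface build on it. Its proof passes, by Mytnik's self-duality \cite{M98}, to the total masses of a summable system, which are time-changed Brownian motions in a quadrant. Boundedness then comes from the Burkholder--Davis--Gundy inequality and Spitzer's theorem \cite{S58} on exit times from a wedge. Unboundedness comes from a computation of the exit density, together with the fact that the total masses reach the boundary of the quadrant. For this last fact the reader is referred to the noncoexistence proof of Dawson and Perkins \cite{DP98}. In continuous space a further smoothing estimate is needed. D\"oring and Mytnik \cite{DM13} later simplified the noncoexistence step for $\varrho<0$, using second moments and Spitzer's theorem. The more recent accounts \cite{BO21,HOV18} quote the theorem from \cite{BDE11}.

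The purpose of this note is to prove the theorem without these steps. We work directly with the martingales $P_{t-s}u_s(x)$ and $P_{t-s}v_s(x)$, where $(P_t)$ is the migration semigroup. The main point is Lemma \ref{la:seg}, which takes the place of the noncoexistence theorem for all $\varrho$. The quadratic variation of these martingales is a truncated Green function multiplied by a space--time average of $uv$. A nonnegative martingale started from $1$ is unlikely to have large quadratic variation. So when the Green function diverges, $uv$ has to become small.

Several ingredients are borrowed. The martingales are those of the usual Green function representation \cite{DP98,EF04}, and playing quadratic variation against recurrence is the idea behind the argument of \cite{DP98}. The inequality $\Re z^p\geq\cos(p\alpha)|z|^p$ for $|\arg z|\leq\alpha$ is a classical device in the theory of conjugate functions \cite[Chapter VII]{Z59}. For its probabilistic setting see Burkholder \cite{B77}, and for conformal martingales see Getoor and Sharpe \cite{GS72}. Harmonic functions were used by Swart \cite{Sw00} to identify longtime limits of interacting diffusions in compact convex sets, and by Klenke and Oeler \cite{KO10} for infinite rate mutually catalytic branching. The power map which turns the exit law of the quadrant into a Cauchy law appears in \cite{BDE11}.

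The results are stated in Section \ref{sec:results}. Section \ref{sec:basic} introduces the martingales, Section \ref{sec:limits} deals with weak limits, and Section \ref{sec:moments} completes the proof of the theorem. Section \ref{sec:all} is a complement on convergence as $t\to\infty$, on which the theorem does not depend.

\section{Results}\label{sec:results}

\subsection{Longtime behavior of moments}

\begin{definition}
The \emph{critical curve} is
\[
p(\varrho)=\frac{\pi}{\arccos(-\varrho)}
=\frac{\pi}{\pi/2+\arctan\bigl(\varrho/\sqrt{1-\varrho^2}\bigr)}.
\]
It is a decreasing bijection from $(-1,1)$ to $(1,\infty)$, with inverse $\varrho(p)=-\cos(\pi/p)$. In particular, $\varrho<\varrho(p)$ if and only if $p<p(\varrho)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.5]{BDE11}}]\label{thm:main}
Let $\varrho\in(-1,1)$, $\kappa>0$, $p>1$ and $x\in S$.
\begin{enumerate}
\item[(i)] In the recurrent case, $\sup_{t\geq0}\E[u_t(x)^p]<\infty$ if and only if $\varrho<\varrho(p)$.
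\item[(ii)] In the transient case, $\sup_{t\geq0}\E[u_t(x)^p]<\infty$ if $\varrho<\varrho(p)$.
\end{enumerate}
Both statements also hold with $v$ in place of $u$.
\end{theorem}

\subsection{Convergence in law}

Beyond the statement above, the arguments of \cite{BDE11} show that in the recurrent case the solution converges in law and the unbounded moments tend to infinity. At a single site, this too can be obtained without duality. Let $Y$ be a standard Cauchy variable, with positive and negative parts $Y^{\pm}$, and write $Q$ for the law of
\begin{equation}\label{eq:Q}
\sqrt{2-2\varrho}\,\bigl((Y^+)^{1/p(\varrho)},\,(Y^-)^{1/p(\varrho)}\bigr).
\end{equation}

\begin{proposition}\label{prop:all}
In the recurrent case, for every $x\in S$, the law of $(u_t(x),v_t(x))$ converges weakly to $Q$ as $t\to\infty$. Moreover,
\[
\lim_{t\to\infty}\E[u_t(x)^p]=
\begin{cases}
\dfrac{(2-2\varrho)^{p/2}}{2\cos\bigl(\pi p/(2p(\varrho))\bigr)}, & 0<p<p(\varrho),\\[10pt]
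\infty, & p\geq p(\varrho).
\end{cases}
\]
\end{proposition}

\section{Basic properties}\label{sec:basic}

\subsection{The Green function representation}

Let $dy$ denote Lebesgue measure if $S=\R$ and counting measure otherwise. Let $g_r$ be the transition density of the migration, so that $P_rf(x)=\int_S g_r(x-y)f(y)\,dy$. In the nonspatial model $g_r\equiv1$. The function
\[
G(t)=\int_0^t\!\!\int_S g_r(y)^2\,dy\,dr=\int_0^t g_{2r}(0)\,dr
\]
is finite, and in the recurrent case it tends to infinity.

We use two standard facts from the construction of the model. The first is the mild form of \eqref{eq:model}; see \cite[Corollaries 19 and 20]{EF04} for $\R$ and \cite[Theorem 2.2]{DP98} for $\Z^d$. The latter treats one equation at a time, so the correlation plays no role. For fixed $t>0$ and $x\in S$, and $0\leq s\leq t$, it reads
\begin{align*}
M_s&:=P_{t-s}u_s(x)=1+\int_0^s\!\!\int_S g_{t-r}(x-y)\sqrt{\kappa u_r(y)v_r(y)}\,W^1(dr,dy),\\
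N_s&:=P_{t-s}v_s(x)=1+\int_0^s\!\!\int_S g_{t-r}(x-y)\sqrt{\kappa u_r(y)v_r(y)}\,W^2(dr,dy).
\end{align*}
For $S=\Z^d$ these are sums of It\^o integrals, and for $S=\{0\}$ they are just \eqref{eq:model}. Thus $M$ and $N$ are nonnegative continuous local martingales on $[0,t]$, which start from $1$, end at $u_t(x)$ and $v_t(x)$, and satisfy
\begin{equation}\label{eq:bracket}
[M]=[N]=A,\qquad [M,N]=\varrho A,\qquad
A_s=\kappa\int_0^s\!\!\int_S g_{t-r}(x-y)^2u_r(y)v_r(y)\,dy\,dr.
\end{equation}
In particular $\E[u_t(x)+v_t(x)]\leq2$, so the laws of $(u_t(x),v_t(x))$, $t\geq0$, are tight.

The second fact is that the solution of \eqref{eq:model} is unique in law; see \cite[Theorem 4]{EF04} and \cite[Section 2.1]{DM12}. Since the initial condition is constant, the law of $(u_t(x),v_t(x))$ therefore does not depend on $x$.

\begin{remark}
Uniqueness, whose standard proof rests on self-duality, is used only in the last line of \eqref{eq:jensen} below. The argument of Section \ref{sec:all} dispenses with it altogether.
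\end{remark}

\subsection{A conformal martingale}

Put $\alpha=\frac12\arccos(-\varrho)\in(0,\pi/2)$, so that
\[
\cos2\alpha=-\varrho,\qquad 2\cos\alpha=\sqrt{2-2\varrho},\qquad p(\varrho)\,\alpha=\pi/2.
\]
The linear map
\[
\zeta(u,v)=\frac{e^{i\alpha}u+e^{-i\alpha}v}{2\cos\alpha}
\]
takes the closed quadrant onto the wedge $K=\{re^{i\phi}:r\geq0,\ |\phi|\leq\alpha\}$. It satisfies $\zeta(1,1)=1$ and $\Re\zeta(u,v)=(u+v)/2$. Write $z_t(x)=\zeta(u_t(x),v_t(x))$. Complex powers are always principal values.

\begin{lemma}\label{la:hol}
Let $f$ be continuous on the closed right half-plane and holomorphic in its interior.
\begin{enumerate}
\item[(a)] If $\Re f\geq0$ on $K$, then $\E[\Re f(z_t(x))]\leq\Re f(1)$.
\item[(b)] If $f$ is bounded on $K$, then $\E[f(z_t(x))]=f(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:bracket}, the $K$-valued local martingale $Z=\zeta(M,N)$ has complex-bilinear bracket
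\[
[Z,Z]=\frac{e^{2i\alpha}+e^{-2i\alpha}+2\varrho}{4\cos^2\alpha}\,A=0 .
\]
For $\varepsilon>0$, the process $Z+\varepsilon$ stays in $K$ and in the open right half-plane. By It\^o's formula, $f(Z+\varepsilon)$ is a local martingale running from $f(1+\varepsilon)$ to $f(z_t(x)+\varepsilon)$. In case (a) its real part is nonnegative, hence a supermartingale. In case (b) it is bounded, hence a martingale. Take expectations and let $\varepsilon\downarrow0$, using Fatou's lemma in (a) and bounded convergence in (b).
\end{proof}

\section{Weak longtime limits}\label{sec:limits}

We first find a limit point in which the two types are segregated, and then identify its law.

\begin{lemma}\label{la:seg}
In the recurrent case there are times $t_n$ such that $(u_{t_n}(x),v_{t_n}(x))$ converges in law to a pair $(U,V)$ with $UV=0$ almost surely.
\end{lemma}

\begin{proof}
Fix $t>0$ and put $\lambda=\sqrt{2/(\kappa G(t))}$. By \eqref{eq:bracket},
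\[
\frac{\lambda^2}{2}A_t=\int u_r(y)v_r(y)\,\nu(dr,dy),
\qquad\text{where}\quad
\nu(dr,dy)=\frac{g_{t-r}(x-y)^2}{G(t)}\,dr\,dy
\]
is a probability measure on $(0,t)\times S$. Since $M\geq0$, the exponential local martingale $\exp(-\lambda M-\lambda^2A/2)$ is bounded by $1$, so it is a martingale. Using in turn this fact, $M_t\geq0$, Jensen's inequality and translation invariance, we get
\begin{equation}\label{eq:jensen}
\begin{aligned}
e^{-\lambda}=\E\bigl[e^{-\lambda M_t-\lambda^2A_t/2}\bigr]
\leq\E\bigl[e^{-\lambda^2A_t/2}\bigr]
&\leq\int\E\bigl[e^{-u_r(y)v_r(y)}\bigr]\,\nu(dr,dy)\\
&\leq\sup_{r>0}\E\bigl[e^{-u_r(x)v_r(x)}\bigr].
\end{aligned}
\end{equation}
By recurrence, $\lambda\to0$ as $t\to\infty$, so the supremum equals $1$. Choose times $t_n$ along which it is approached. By tightness we may assume that $(u_{t_n}(x),v_{t_n}(x))$ converges in law, and the limit satisfies $\E[e^{-UV}]=1$.
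\end{proof}

\begin{lemma}\label{la:cauchy}
If $(u_{t_n}(x),v_{t_n}(x))$ converges in law to a pair $(U,V)$ with $UV=0$ almost surely, then $(U,V)$ has the law $Q$ of \eqref{eq:Q}.
\end{lemma}

\begin{proof}
Let $q=p(\varrho)$. Since $q\alpha=\pi/2$ and $UV=0$,
\[
\zeta(U,V)^q=iY,\qquad\text{where}\quad Y=\frac{U^q-V^q}{(2\cos\alpha)^q},
\]
and $(U,V)$ is recovered from $Y$ by \eqref{eq:Q}. As $\Re z^q\geq0$ on $K$, Lemma \ref{la:hol}(b) applies to $f(z)=\exp(-\theta z^q)$ for every $\theta\geq0$. Passing to the limit along $t_n$ gives $\E[e^{-i\theta Y}]=e^{-\theta}$. Since $Y$ is real, its characteristic function is $e^{-|\theta|}$, so $Y$ is standard Cauchy.
\end{proof}

\section{Moments}\label{sec:moments}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Step} 1. Let $0<p<p(\varrho)$, with $S$ arbitrary. Then $p\alpha<\pi/2$, and so $\Re z^p\geq\cos(p\alpha)|z|^p\geq0$ on $K$. Lemma \ref{la:hol}(a) with $f(z)=z^p$ gives, for all $t$ and $x$,
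\begin{equation}\label{eq:bound}
\E\bigl[(u_t(x)+v_t(x))^p\bigr]\leq2^p\,\E\bigl[|z_t(x)|^p\bigr]\leq\frac{2^p}{\cos(p\alpha)}.
\end{equation}
This proves (ii) and the ``if'' part of (i), for both $u$ and $v$.

\textit{Step} 2. Let $p\geq p(\varrho)$, in the recurrent case, and take the times $t_n$ of Lemma \ref{la:seg}. By Lemma \ref{la:cauchy} and Fatou's lemma for convergence in law,
\[
\liminf_{n\to\infty}\E[u_{t_n}(x)^p]\geq(2-2\varrho)^{p/2}\,\E\bigl[(Y^+)^{p/p(\varrho)}\bigr]=\infty,
\]
because $\E[Y^+]=\infty$ for a Cauchy variable. For $v$, replace $Y^+$ by $Y^-$.
\end{proof}

\section{Convergence along all times}\label{sec:all}

To pass from a sequence of times to the limit $t\to\infty$, we apply Jensen's inequality to a different average, supplied by the resolvent equation for the collisions of two migrating particles. This section uses neither Lemma \ref{la:seg} nor uniqueness.

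\begin{proof}[Proof of Proposition \ref{prop:all}]
On the group $\R\times S$, let $k(dr,dy)=\mathbf{1}_{\{r>0\}}g_r(y)^2\,dr\,dy$. Put $w(t,x)=\kappa u_t(x)v_t(x)$ for $t>0$ and $w(t,x)=0$ for $t\leq0$, and let $a=k*w$. For $t>0$, $a(t,x)$ is the terminal value $A_t$ in \eqref{eq:bracket}.

\textit{Step} 1. On an auxiliary space, let $X,X'$ be independent copies of the migration started at $0$. Let $L_r$ be the time spent at $0$ by $X-X'$ up to time $r$, or its occupation density at $0$ if $S=\R$. Then $k$ is the mean of the random measure $dL_r\,\delta_{X_r}(dy)$. By recurrence the times $\sigma_l=\inf\{r:L_r>l\}$ are finite, and $X=X'$ at each of them. By the strong Markov property, $\xi_l=(\sigma_l,X_{\sigma_l})$ has stationary independent increments, and a change of variables gives
\[
k=\E\int_0^\infty\delta_{\xi_l}\,dl .
\]
Split this integral at an independent exponential time $T$ with mean $n$, and let $\mu_n$ be the law of $\xi_T$. We obtain $k=n\mu_n+\mu_n*k$, and therefore $a=\mu_n*(a+nw)$. As $\mu_n$ is a probability measure, Jensen's inequality yields
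\begin{equation}\label{eq:res}
\E\bigl[e^{-a(t,x)}\bigr]\leq\int\E\bigl[e^{-(a+nw)(t-r,x-y)}\bigr]\,\mu_n(dr,dy).
\end{equation}

\textit{Step} 2. Fix $t>0$ and $x\in S$. A continuous complex local martingale $Z$ with $[Z,Z]=0$ is, on an extension of the probability space, a planar Brownian motion run with the clock $[\Re Z]$; see \cite[Theorem V.2.4]{RY99}. Applying this to $Z=\zeta(M,N)$, we may write $(M_s,N_s)=B_{A_s}$, where $B=(B^1,B^2)$ is a pair of Brownian motions with correlation $\varrho$ started at $(1,1)$. The process $B$ depends on $(t,x)$, but its law does not.

Let $\tau=\inf\{b:B^1_bB^2_b=0\}$, which is finite. The path $B$ stays in the closed quadrant until time $a(t,x)$ and leaves it immediately after $\tau$, so $a(t,x)\leq\tau$. Since $(u_t(x),v_t(x))=B_{a(t,x)}$, it follows that
\begin{equation}\label{eq:taun}
(a+nw)(t,x)\geq\tau_n:=\min_{0\leq b\leq\tau}\bigl(b+n\kappa B^1_bB^2_b\bigr).
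\end{equation}
The product $B^1B^2$ is continuous and positive on $[0,\tau)$ and vanishes at $\tau$, so $\tau_n\uparrow\tau$.

\textit{Step} 3. Applying \eqref{eq:taun} at the points $(t-r,x-y)$ with $r<t$ in \eqref{eq:res}, we find
\[
\E[e^{-\tau}]\leq\E\bigl[e^{-a(t,x)}\bigr]\leq\E[e^{-\tau_n}]+\mu_n\bigl([t,\infty)\times S\bigr).
\]
Letting $t\to\infty$ and then $n\to\infty$ shows that $\E[e^{-a(t,x)}-e^{-\tau}]\to0$. Now
\[
0\leq\tau-a(t,x)\leq e^{\tau}\bigl(e^{-a(t,x)}-e^{-\tau}\bigr),
\]
and the law of $\tau$ is fixed, so $\tau-a(t,x)\to0$ in probability. As $B$ has continuous paths and a fixed law, $B_{a(t,x)}-B_\tau\to0$ in probability as well. Hence $(u_t(x),v_t(x))$ converges in law to $B_\tau$, whose law is $Q$ by Lemma \ref{la:cauchy}.

For $p\geq p(\varrho)$ the moments tend to infinity by Fatou's lemma. For $p<p(\varrho)$, the bound \eqref{eq:bound} with a slightly larger exponent gives uniform integrability. The limit is then read off from \eqref{eq:Q} and the formula $\E[(Y^+)^\beta]=1/(2\cos(\pi\beta/2))$, valid for $0<\beta<1$.
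\end{proof}

\end{document}
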